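# Algebraic coherence along the critical boundary of a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-particle correlations of a three-dimensional (3D) trapped Bose gas near the surface separating the condensate from the normal cloud. This region is known to obey a scaling ansatz with a single length $\xi_b$, whose scaling function was left undetermined. We obtain its large-distance behavior in closed form, within the Goldstone effective theory of the 3D XY universality class. Along the surface the correlation length is infinite. The normalized connected correlation decays as $0.387(2)\,(\xi_b/R)^{1+\nu}$, where $\nu$ is the bulk correlation-length exponent and the amplitude is universal. For the classical XY model in a trap we prove a lower bound with the same exponent and amplitude. The proof assumes only a finite-size scaling bound on the stiffness of the homogeneous model.

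## I. Introduction

A 3D Bose gas in a large trap may show Bose-Einstein condensation (BEC) around the center while remaining normal farther out. Delfino and Vicari [1] argued that the two regions are separated by a critical layer of width $\xi_b\sim l_t^\theta$, where $l_t$ is the trap size and $\theta=\nu/(1+\nu)$. They proposed a scaling ansatz for the one-particle correlation function, and checked it along the radial direction by simulations of the Bose-Hubbard (BH) model. Analytically, only the short-distance singularity of the scaling function was given.

The same width appears for helium in gravity [2], and for general transitions driven by a gradient [3,4]. Profiles across the helium interface have been computed by phenomenological and self-consistent approximations [2,5]. Spin-wave theories with a noncritical, space-dependent stiffness have been applied to trapped gases, see, e.g., Refs. [6,7]. Closest to our work, Weichman [8] found that phase fluctuations give power-law corrections to the order parameter near an interface driven by a heat current. In that problem the stiffness tends to a constant in the superfluid. We are not aware of results for the correlations along an equilibrium critical layer.

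In this paper we determine the scaling function at large distance, both along the layer and toward the condensate. We find that $\xi_b$ measures only the thickness of the layer. Along it, correlations decay algebraically with a new surface exponent $\eta_\parallel=\nu$, and with an amplitude fixed by a known bulk ratio. We derive this by effective field theory, under assumptions listed below. We then prove one side of the result for a microscopic model, under a hypothesis that does not involve the trap.

Sec. II recalls the scaling theory of the layer. Sec. III contains the effective theory and its predictions. The rigorous bound is stated in Sec. IV, and Sec. V summarizes the results. The proof is given in two appendices.

## II. The trapped gas and its critical layer

We consider a Bose gas with short-range interactions, such as the BH model, with local chemical potential $\mu-r^2/l_t^2$. At fixed temperature $T>0$ this reaches its critical value on a sphere of radius $r_b=X_bl_t$. We set $z=r-r_b$, so that the BEC occupies $z<0$.

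Near the sphere, the distance from criticality is proportional to $z/l_t$. In the local density approximation (LDA), the second-moment correlation length on the normal side is therefore

$$\xi(z)=\xi_b\,(z/\xi_b)^{-\nu},\qquad \xi_b\propto l_t^{\theta}. \tag{1}$$

We use Eq. (1) to fix the normalization of $\xi_b$, and write $Y=z/\xi_b$. The 3D XY exponents are $\nu=0.6717(1)$ and $\eta=0.0381(2)$ [9], so that $\beta=\nu(1+\eta)/2=0.3486(1)$.

Let $\Upsilon$ be the helicity modulus divided by $T$. It vanishes as an inverse correlation length [10]. Its product with $\xi$ at the same distance on the other side of the transition tends to the universal number $R_\Upsilon=0.411(2)$ [11]. Thus, on the BEC side,

$$\Upsilon(z)=K|z|^\nu,\qquad K=R_\Upsilon\,\xi_b^{-1-\nu}. \tag{2}$$

The ansatz of Ref. [1] states that $\xi_b^{1+\eta}G(\mathbf x,\mathbf x')$, with $G=\langle b^\dagger_{\mathbf x}b_{\mathbf x'}\rangle$, has a limit when $l_t\to\infty$ with all distances fixed in units of $\xi_b$. The sphere becomes a plane in this limit. We denote by $m(\mathbf x)$ the exact condensate amplitude, and study

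$$C(\mathbf x,\mathbf x')=\frac{G(\mathbf x,\mathbf x')}{m(\mathbf x)\,m(\mathbf x')}-1 . \tag{3}$$

This ratio is free of nonuniversal normalizations.

## III. Large-distance behavior at the boundary of the BEC

### A. Effective theory

The derivation in this section rests on three assumptions.

(a) The scaling limit of Ref. [1] exists.

(b) Where the local correlation length is much smaller than $|z|$, the BEC is described by the usual local theory of its phase $\varphi$.

(c) The phase is the only soft mode of the layer.

The reasons for (c) are the following. The gradient pins the layer, so there are no capillary waves, and the adjacent condensate acts on it as an ordering field. Any further soft mode would require a tuning, and the scaling limit has no free parameter.

Assumption (b) applies for $Y\ll-1$, because $\xi(|z|)/|z|=|Y|^{-1-\nu}$. There the bosonic field is proportional to $e^{i\varphi}$, and the Hamiltonian in units of $T$ is

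$$\mathcal H=\frac K2\int_{z<0}d^3x\;|z|^\nu(\nabla\varphi)^2 . \tag{4}$$

Inversion symmetry excludes corrections to the local parameters that are linear in the gradient of the potential. The first ones have relative order $(\xi/z)^2=|Y|^{-2-2\nu}$.

The layer $|z|\lesssim\xi_b$ is strongly coupled. By (c), integrating it out adds to Eq. (4) only local terms on the plane $z=0$. The U(1) symmetry forbids terms without derivatives, and time reversal forbids terms odd in $\varphi$. The leading term is therefore

$$\mathcal H_s=\frac\kappa2\int d^2R\,(\nabla_\parallel\varphi)^2, \tag{5}$$

where $\kappa$ is a pure number and $\mathbf R$ is the position along the plane. We check below that it is irrelevant. At leading order the boundary condition is then the natural one for Eq. (4): no supercurrent crosses the plane.

At any fixed $Y$ in the layer, the slow part of the bosonic field is proportional to $e^{i\varphi(\mathbf R,0)}$, up to terms with two tangential derivatives. Its expectation value identifies the coefficient with $m(z)$. The Gaussian average over $\varphi$ then gives

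$$1+C\simeq e^{\mathcal D},\qquad \mathcal D(\mathbf x,\mathbf x')=\langle\varphi(\mathbf x)\varphi(\mathbf x')\rangle . \tag{6}$$

### B. The phase propagator

Let $d=-z$ be the depth, and set

$$\varphi=K^{-1/2}d^{-\Delta}\chi,\qquad \Delta=(1+\nu)/2 .$$

After an integration by parts, Eq. (4) becomes

$$\mathcal H=\frac12\int\frac{d^3x}{d^3}\left[d^2(\nabla\chi)^2+\Delta(\Delta-2)\chi^2\right].$$

This is a free field on 3D hyperbolic space. The zero-current condition selects $\chi\sim d^\Delta$ at the boundary. Its Green function is $e^{(1-\Delta)\sigma}/(4\pi\sinh\sigma)$, where $\sigma$ is the geodesic distance.

For two points with tangential separation $R$, define

$$s^2=R^2+(d-d')^2,\qquad \bar s^2=R^2+(d+d')^2 .$$

Then $\sinh\sigma=s\bar s/(2dd')$ and $e^\sigma=(s+\bar s)^2/(4dd')$. All explicit powers of $dd'$ cancel, and we obtain

$$\mathcal D=\frac{1}{2\pi K\,s\bar s}\left(\frac{s+\bar s}{2}\right)^{1-\nu}. \tag{7}$$

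As a check, $\nu=0$ gives the image formula $(1/s+1/\bar s)/(4\pi K)$.

On the plane, the Fourier transform of Eq. (7) is proportional to $k^{\nu-1}/K$. This is the known relation between the weight $|z|^\nu$ and a fractional Laplacian [12]. The term (5) adds $\kappa k^2$ to the inverse propagator, a relative correction of order $(k\xi_b)^{1+\nu}$. The expansion of the exponential in Eq. (6) gives corrections of the same order. The derivative terms in the field give smaller ones, of order $(k\xi_b)^2$.

We conclude that, for $s\gg\xi_b$,

$$C(\mathbf x,\mathbf x')=\frac{\xi_b^{1+\nu}}{2\pi R_\Upsilon\,s\bar s}\left(\frac{s+\bar s}{2}\right)^{1-\nu}\left\{1+O\!\left[(\xi_b/s)^{1+\nu}\right]\right\}. \tag{8}$$

Points at fixed $Y$ in the layer, on either side of the surface, enter with $d=0$. The unknown structure of the layer is contained in $m$, and drops out of Eq. (8).

### C. Correlations along the boundary

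For two points in the layer, Eq. (8) gives

$$C\simeq\frac1{2\pi R_\Upsilon}\left(\frac{\xi_b}{R}\right)^{1+\nu}=0.387(2)\left(\frac{\xi_b}{R}\right)^{1.6717(1)} . \tag{9}$$

In the notation $R^{-1-\eta_\parallel}$ of surface critical phenomena, this means $\eta_\parallel=\nu$. The decay thus crosses over from $R^{-1-\eta}$ at $R\ll\xi_b$ to $R^{-1-\nu}$ at $R\gg\xi_b$. The bulk Goldstone law $1/R$ does not appear.

Since $\nu<1$, the tail (9) is not integrable over the plane. In a finite trap it extends to $R\sim l_t$, where it is $O(1/l_t)$ and matches the ordinary spin-wave fluctuations of the cloud. The tangential correlation length is therefore of order $l_t$, rather than $l_t^\theta$. This does not conflict with the data of Ref. [1]. The length measured there is a radial moment over $z\ge0$, which is cut off by the decay of $m(z)$.

The same reasoning applies to the density. The lowest boundary operator with its symmetries is $(\nabla_\parallel\varphi)^2$, whose connected correlation is $2\sum_{ij}(\partial_i\partial_j\mathcal D)^2$. Connected density correlations along the layer therefore decay as $R^{-2(3+\nu)}$.

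### D. Correlations across the boundary

At equal depth and small separation, Eq. (7) reads

$$\mathcal D=\frac1{4\pi\Upsilon(z)\,s}+\frac{1-\nu}{8\pi K|z|^{1+\nu}}+O(s).$$

The first term is the propagator of the homogeneous system. Its effect on $\langle e^{i\varphi}\rangle$ is already included in the LDA amplitude $m_{\rm lda}\propto|z|^\beta$. The second term does not depend on the cutoff, and gives

$$\frac{m(z)}{m_{\rm lda}(z)}=1-\frac{1-\nu}{16\pi R_\Upsilon}|Y|^{-1-\nu}+O(|Y|^{-2-2\nu}). \tag{10}$$

It dominates the local gradient corrections.

We now combine Eq. (10) with Eq. (8) at $s=\bar s=|z|$. For the radial scaling function $\mathcal G_r(0,Y)$ studied in Ref. [1], we find as $Y\to-\infty$

$$\mathcal G_r(0,Y)\propto|Y|^\beta\left[1+\frac{7+\nu}{16\pi R_\Upsilon}|Y|^{-1-\nu}+O(|Y|^{-2-2\nu})\right]. \tag{11}$$

The factor $|Y|^\beta$ is the familiar LDA profile [2,3]. The correction is universal, with coefficient $0.371(2)$.

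## IV. A rigorous bound for the trapped XY model

We now show that decay faster than Eq. (9) is impossible in a microscopic model, without using assumptions (a)–(c). We take the classical XY model, which is the phase-only approximation of the BH model at large filling:

$$\mathcal H=-\sum_eJ_e\cos\nabla_e\varphi,\qquad J_e=\mathcal J(r_e/l_t). \tag{12}$$

Here $e$ runs over the bonds of a cubic lattice, $r_e$ is the distance of the bond from the origin, and $\nabla_e\varphi$ is the phase difference across it. The function $\mathcal J$ is positive and $C^1$, with $\mathcal J(X_b)=J_c$ and $\mathcal J'(X_b)<0$. The system is a finite box with open boundaries, containing the ball of radius $2r_b$.

No symmetry-breaking field is applied. Let $\Theta$ be the phase of $\sum_{|\mathbf y|\le r_b/2}e^{i\varphi_{\mathbf y}}$. We define $C$ by Eq. (3), with

$$G(\mathbf x,\mathbf y)=\langle\cos(\varphi_{\mathbf x}-\varphi_{\mathbf y})\rangle,\qquad m(\mathbf x)=\langle\cos(\varphi_{\mathbf x}-\Theta)\rangle .$$

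The amplitude $m$ is positive, see Appendix A.

The only input concerns the homogeneous model. Take a cube of side $\ell=2^j$ with uniform coupling $J$. Fix its boundary phases to $p\,x_1$, and write the free-energy cost as $\frac12\Upsilon_\ell(J)\,\ell^3p^2+O(p^4)$. The precise definition is in Appendix A.

**Hypothesis (H).** There are $a>0$ and $0<\nu<1$ with the following property. For every $\delta\in(0,1)$ there are $c_\delta,\tau_\delta>0$ such that, for all $\ell=2^j$ and $0\le\tau\le\tau_\delta$,

$$\Upsilon_\ell(J_c+\tau)\le(1+\delta)\,a\,\tau^\nu+c_\delta\,\ell^{\,\delta-1}. \tag{13}$$

The first term is the Josephson law. The second says that finite-size corrections are surface terms, and leaves room for the logarithm expected at an ordered boundary [13]. This is standard finite-size scaling, but it has not been proved.

We set $g=|\mathcal J'(X_b)|/l_t$ and $K=ag^\nu$. When $a$ is the bulk amplitude, this is the constant in Eq. (2).

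We probe the layer on a scale $R$ such that, for some $\epsilon>0$,

$$R\ge l_t^{\theta+\epsilon},\qquad R/l_t\to0 . \tag{14}$$

Choose a point $\mathbf x_*$ on the critical sphere. Let $(\mathbf X,Z)$ be Cartesian components of $(\mathbf x-\mathbf x_*)/R$, with $Z$ along the outward normal. Let $\Sigma$ be the set of sites within distance $2R$ of $\mathbf x_*$ and within distance 1 of a sphere $r=r_b+z_0$, where $z_0=o(R)$.

We take real weights $f_{\mathbf x}$ on $\Sigma$ that approximate a smooth function $f$ supported in the unit disk. By this we mean that, for every $\psi\in C_c^\infty(\mathbb R^3)$,

$$\sum_{\mathbf x}f_{\mathbf x}\,\psi(\mathbf X,Z)\to\int d^2X\,f(\mathbf X)\,\psi(\mathbf X,0). \tag{15}$$

For example, if $\mathbf x_*$ is on a lattice axis, one may take one site in each column, with weight $f(\mathbf X)/R^2$.

**Theorem.** Under Hypothesis (H),

$$\liminf_{l_t\to\infty}\;KR^{1+\nu}\sum_{\mathbf x,\mathbf y}f_{\mathbf x}f_{\mathbf y}\,C(\mathbf x,\mathbf y)\;\ge\;\frac1{2\pi}\int d^2X\,d^2X'\,\frac{f(\mathbf X)f(\mathbf X')}{|\mathbf X-\mathbf X'|^{1+\nu}} . \tag{16}$$

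The right-hand side is exactly what Eq. (9) predicts, including the amplitude.

In particular, no bound $C\le c\,[\xi_b/(1+|\mathbf x-\mathbf y|)]^q$ with $1+\nu<q<2$ can hold on $\Sigma$ uniformly in $l_t$. With the weights of the example and $f\ge0$, it would make the left-hand side $O[(\xi_b/R)^{q-1-\nu}]\to0$. This excludes exponential decay on the scale $\xi_b$.

The standard Bogoliubov inequality [14] is too weak for this purpose. It involves the bare stiffness, and gives a bound of order $1/R$, which vanishes in the scaling limit. Our proof first integrates out the interiors of large cubes, and applies that inequality only to the phases on their faces. The bare stiffness is then replaced by $\Upsilon_\ell$.

## V. Conclusions

We have extended the scaling theory of the BEC boundary [1] by determining its scaling function at large distance, cf. Eq. (8). The layer has thickness $\xi_b\sim l_t^\theta$, but its correlations decay only algebraically along the surface, with $\eta_\parallel=\nu$ and amplitude $1/(2\pi R_\Upsilon)$. The same propagator gives the universal corrections (10) and (11) to the LDA. Once the bulk amplitude in Eq. (1) is known, Eqs. (8)–(10) contain no adjustable parameter.

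Equations (8)–(11) are effective-field-theory results, based on assumptions (a)–(c). The bound (16) is a theorem for the classical XY model, conditional on the bulk estimate (13). We have not proved the matching upper bound, nor a corresponding theorem for the quantum model. The scaling function at distances of order $\xi_b$ also remains open. A numerical test of Eq. (9) would require the window $\xi_b\ll R\ll l_t$, and thus traps larger than those of Ref. [1].

## Appendix A: Inequalities for twisted cubes

A dyadic cube is a set $B=\ell\mathbf n+[0,\ell]^3$, with $\ell=2^j$ and $\mathbf n\in\mathbb Z^3$. Every bond belongs to four unit cells, and we assign a quarter of its energy to each. Let $\mathcal H_B$ be the energy of the cells in $B$.

For boundary phases $\vartheta$, let $F_B(\vartheta)=-\ln\int e^{-\mathcal H_B}$, where the integral is over the interior phases. For a real function $h$, define the quadratic form

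$$Q_B(h)=\partial_t^2F_B(th)\big|_{t=0}.$$

For uniform coupling $J$ we define $\Upsilon_\ell(J)=Q_B(x_1)/\ell^3$; in particular $\Upsilon_1(J)=J$. The U(1) and cubic symmetries then give

$$Q_B(\mathbf p\cdot\mathbf x+{\rm const})=\Upsilon_\ell(J)\,\ell^3|\mathbf p|^2. \tag{A1}$$

**Lemma 1.** For arbitrary nonnegative couplings:

(i) $\partial_t^2F_B(\vartheta+th)|_{t=0}\le Q_B(h)$ for every $\vartheta$.

(ii) $Q_B(h)$ is nonnegative and nondecreasing in each coupling.

(iii) If $B$ is partitioned into dyadic cubes $B'$, then $Q_B\le\sum_{B'}Q_{B'}$.

The proof uses Ginibre's duplication [15]. Part (i) is the XY analogue of an inequality for lattice Gaussians due to Regev and Stephens-Davidowitz [16]. Part (ii) follows from the inequality of Messager, Miracle-Solé and Pfister [17], see also Ref. [18]. We give the arguments in full.

*Proof.* Let $\tilde J_e$ be the coupling of $e$ in $\mathcal H_B$. For a real field $A$ on the bonds, set

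$$\mathcal Z(A)=\int d\varphi\,\exp\sum_e\tilde J_e\cos(\nabla_e\varphi+A_e),$$

with normalized measure and $\varphi=0$ on the boundary. Then $F_B(\vartheta)=-\ln\mathcal Z(\nabla\vartheta)$, for any extension of $\vartheta$ to the interior.

In a product of two such integrals, write the two phases as $u+v$ and $u-v$. If $u,v$ are independent and uniform, so are $u\pm v$. With $U=\nabla u+A$ and $V=\nabla v+A'$, we get

$$\mathcal Z(A+A')\,\mathcal Z(A-A')=\int du\,dv\,\exp\sum_e2\tilde J_e\cos U_e\cos V_e. \tag{A2}$$

Expanding the exponential turns this into $\sum_nw_nI_n(A)I_n(A')$, with $w_n\ge0$ and $I_n(A)=\int du\prod_e\cos^{n_e}U_e$. We apply the Cauchy-Schwarz inequality and put $P=A+A'$, $P'=A-A'$. The result is

$$\mathcal Z(P)^2\mathcal Z(P')^2\le\mathcal Z(P+P')\,\mathcal Z(P-P')\,\mathcal Z(0)^2 .$$

For $P=\nabla\vartheta$ and $P'=t\nabla h$, this reads

$$F_B(\vartheta+th)+F_B(\vartheta-th)-2F_B(\vartheta)\le2[F_B(th)-F_B(0)].$$

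Since $F_B$ is even, the terms of order $t^2$ give (i).

For (ii), take $A=A'=P/2$ in the same change of variables. Then

$$\mathcal Z(0)\mathcal Z(P)\,\frac{\partial}{\partial\tilde J_e}\ln\frac{\mathcal Z(0)}{\mathcal Z(P)}=\int du\,dv\;2\sin U_e\sin V_e\,\exp\sum_{e'}2\tilde J_{e'}\cos U_{e'}\cos V_{e'} .$$

After expansion, the right-hand side is a sum of squares with nonnegative coefficients. Hence $F_B(th)-F_B(0)$ is nondecreasing in each coupling. It vanishes at zero coupling, which proves (ii).

For (iii), integrate out the interiors of the cubes $B'$ and shift the remaining phases by $th$. This gives

$$e^{-F_B(th)}=\int d\varphi\;e^{-\sum_{B'}F_{B'}(\varphi+th)} .$$

Thus $Q_B(h)$ is the average of $\sum\partial_t^2F_{B'}$ minus the variance of $\sum\partial_tF_{B'}$. Part (i) completes the proof. ∎

We next check that $m(\mathbf x)>0$. Averaging over global rotations gives

$$m(\mathbf x)=\frac\pi2\Big\langle\cos\varphi_{\mathbf x}\;{\rm sgn}\!\!\sum_{|\mathbf y|\le r_b/2}\!\!\cos\varphi_{\mathbf y}\Big\rangle .$$

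At fixed values of the sines, the signs of the cosines form a ferromagnetic Ising model [19]. In its random-cluster representation, every cluster configuration contributes a nonnegative amount. The fully connected one contributes a positive amount.

**Lemma 2.** Let $\mathcal P$ be a family of dyadic cubes with disjoint interiors, lying inside the box and outside the ball $r\le r_b/2$. Suppose that $h$ vanishes on every site of every cell not covered by $\mathcal P$. Suppose also that $f_{\mathbf x}=0$ in the interior of each cube. Then

$$\sum_{\mathbf x,\mathbf y}f_{\mathbf x}f_{\mathbf y}\,C(\mathbf x,\mathbf y)\ge2\sum_{\mathbf x}f_{\mathbf x}h_{\mathbf x}-\sum_{B\in\mathcal P}Q_B(h). \tag{A3}$$

A Hessian bound is combined with integration by parts in a similar way in Ref. [20], for the sine-Gordon model.

*Proof.* Let

$$W=\sum_{\mathbf x}f_{\mathbf x}\,e^{i(\varphi_{\mathbf x}-\Theta)}/m(\mathbf x).$$

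The symmetry $\varphi\to-\varphi$ gives $\langle W\rangle=\sum f_{\mathbf x}$, which is real. The left-hand side of Eq. (A3) therefore equals $\langle|W-\langle W\rangle|^2\rangle$, which is at least $\langle({\rm Im}\,W)^2\rangle$.

Integrate out the interiors of the cubes. The remaining phases, on which $W$ depends, have weight $e^{-F}$ with $F=\sum_BF_B+\mathcal H_{\rm out}$. Here $\mathcal H_{\rm out}$ is the energy not assigned to the cubes.

Let $D=\sum h_{\mathbf x}\,\partial/\partial\varphi_{\mathbf x}$ act on these phases. It acts neither on $\mathcal H_{\rm out}$ nor on $\Theta$. Integration by parts and Lemma 1(i) give

$$\langle{\rm Im}\,W\;DF\rangle=\langle D\,{\rm Im}\,W\rangle=\sum f_{\mathbf x}h_{\mathbf x},\qquad \langle(DF)^2\rangle=\langle D^2F\rangle\le\sum_BQ_B(h).$$

Expanding $\langle({\rm Im}\,W-DF)^2\rangle\ge0$ proves the claim. ∎

Hypothesis (H) concerns linear twists only. The next lemma extends it to smooth ones.

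**Lemma 3.** Let $B$ have side $\ell=2^n$ and center $\mathbf c$, and let all its couplings be at most $J$. Suppose that

$$\Upsilon_{\ell'}(J)\le\bar\Upsilon(\ell')\equiv\rho+c\,\ell'^{\,\delta-1}$$

for all dyadic $\ell'\le\ell$, where $\rho,c,\delta\ge0$. If the Hessian of $h$ has norm at most $M$ on $B$, then

$$Q_B(h)\le\ell^3\,\bar\Upsilon(\ell)\,\big(|\nabla h(\mathbf c)|+5M\ell\big)^2 . \tag{A4}$$

*Proof.* By Lemma 1(ii), $\sqrt{Q}$ is a seminorm. Let $T_{B'}$ be the first-order Taylor polynomial of $h$ at the center of a subcube $B'$. Set

$$\varepsilon_j^2=\sum_{B'\ \text{of side}\ 2^j}Q_{B'}(h-T_{B'}).$$

On a unit cell, the bond differences of $h-T_{B'}$ are at most $M$. Hence $\varepsilon_0^2\le3\ell^3M^2\bar\Upsilon(1)$.

The Taylor polynomials of a cube of side $2^j$ and of any of its eight children differ by an affine function, of slope at most $2^{j-1}M$. Lemma 1(ii) and (iii), the triangle inequality and Eq. (A1) give

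$$\varepsilon_j\le\varepsilon_{j-1}+\ell^{3/2}M\,2^{j-1}\,\bar\Upsilon(2^{j-1})^{1/2}.$$

The quantity $\ell'^2\bar\Upsilon(\ell')$ at least doubles when $\ell'$ doubles. Summing the geometric series gives $\varepsilon_n\le5M\ell^{5/2}\bar\Upsilon(\ell)^{1/2}$. Finally, $Q_B(h)^{1/2}\le Q_B(T_B)^{1/2}+\varepsilon_n$, which is Eq. (A4). ∎

## Appendix B: Proof of the theorem

Set $\Lambda=KR^{1+\nu}$. Since $K\propto l_t^{-\nu}$ and $\theta(1+\nu)=\nu$, Eq. (14) implies $\Lambda\ge{\rm const}\times R^\epsilon$. Fix $\delta<\min(\epsilon,1)$, so that $R^\delta\ln R=o(\Lambda)$.

Fix also $\psi\in C_c^\infty(\mathbb R^3)$, regarded as a function on the lattice through $(\mathbf X,Z)$. Constants below may depend on $\delta$ and $\psi$.

*The partition.* Let $L$ be the largest power of 2 not exceeding $R/\ln R$. Start from the dyadic cubes of side $L$ that meet the support of $\psi$. Whenever a cube has a site of $\Sigma$ in its interior, replace it by its eight children. This process stops, because unit cubes have no interior sites.

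Since $R=o(l_t)$, the resulting family $\mathcal P$ satisfies the conditions of Lemma 2 for large $l_t$, with $h$ any multiple of $\psi$.

*The local stiffness.* Write $Z_-=\max(-Z,0)$, and let $(\mathbf X_B,Z_B)$ be the center of $B$. In the region considered, $r-r_b=RZ+O(R^2/l_t)$. Therefore, uniformly for $B\in\mathcal P$ and $e\subset B$,

$$J_e\le J_c+gR\,[(Z_B)_-+o(1)] .$$

Since $gR\to0$, Hypothesis (H) applies. Lemma 3 holds with $M=O(R^{-2})$ and

$$\bar\Upsilon(\ell)=(1+\delta)KR^\nu\,[(Z_B)_-^\nu+o(1)]+c_\delta\,\ell^{\,\delta-1}.$$

*Cubes of side $L$.* Their total volume is $O(R^3)$, and $L/R\to0$. The bounds (A4) add up to a Riemann sum, so these cubes contribute at most

$$\Lambda\left[(1+\delta)\int d^2X\,dZ\;Z_-^\nu|\nabla\psi|^2+o(1)\right]+O(RL^{\delta-1}).$$

The last term is $O(R^\delta\ln R)=o(\Lambda)$.

*Smaller cubes.* A cube of side $\ell<L$ has a parent containing a site of $\Sigma$. The set $\Sigma$ lies within distance 1 of a spherical cap of diameter $O(R)$, so there are $O(R^2/\ell^2)$ such cubes.

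By Eq. (A4), each contributes $O[\ell^3R^{-2}(KR^\nu+\ell^{\delta-1})]$. The sum over all of them, and over dyadic $\ell<L$, is $O(KR^\nu L+L^\delta)=o(\Lambda)$.

*The variational bound.* We now use Lemma 2 with $h=\psi/\Lambda$, together with Eq. (15). We let $l_t\to\infty$ and then $\delta\to0$, obtaining

$$\liminf\,\Lambda\sum f_{\mathbf x}f_{\mathbf y}C(\mathbf x,\mathbf y)\ge2\int d^2X\,f\,\psi(\mathbf X,0)-\int_{Z<0}d^2X\,dZ\,|Z|^\nu|\nabla\psi|^2 . \tag{B1}$$

*Optimization.* Consider

$$\psi_*(\mathbf X,Z)=\frac1{2\pi}\int d^2X'\,\frac{f(\mathbf X')}{(|\mathbf X-\mathbf X'|^2+Z^2)^{(1+\nu)/2}} .$$

Since $\nu<1$, this function is bounded and continuous up to $Z=0$. Direct differentiation shows that $\nabla\cdot(|Z|^\nu\nabla\psi_*)=0$ for $Z<0$.

The flux $|Z|^\nu\partial_Z\psi_*$ is the convolution of $f$ with

$$\frac{1+\nu}{2\pi}\,\frac{|Z|^{1+\nu}}{(X^2+Z^2)^{(3+\nu)/2}} .$$

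This kernel has unit integral, and concentrates at the origin as $Z\to0$. Green's identity therefore gives

$$\int_{Z<0}|Z|^\nu|\nabla\psi_*|^2=\int d^2X\,f\,\psi_*(\mathbf X,0)\equiv I ,$$

where $I$ is the right-hand side of Eq. (16).

It remains to approximate $\psi_*$ by admissible functions. For $t>0$, the function $\psi_*(\mathbf X,Z-t)$ is smooth on $Z<t$, and can be cut off smoothly within $0<Z<t$. Its weighted energy on $Z<0$ is at most $I$, because $|Z|^\nu\le|Z-t|^\nu$ there. Its source term in Eq. (B1) tends to $2I$ as $t\to0$. A further smooth cutoff at a large radius $\varrho$ changes the energy by $O(\varrho^{-1-\nu})$.

The supremum of the right-hand side of Eq. (B1) is thus at least $2I-I=I$. This proves Eq. (16). ∎
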